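\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{A Square-Root Law for Forecaster Effort:\\
\normalsize The Value of Unrestricted Advice under Sequential Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent How much can a forecaster be induced to learn about a single event? The forecaster privately buys signals at cost $c$ each from an arbitrary smooth parametric model with finitely many signal values. The designer has a bounded reward and may use any interactive, randomized contract. We prove that no contract buys more than order $c^{-1/2}$ signals. The Brier score is therefore within a constant factor of the optimal dynamic contract. If reporting starts after $k$ periods and $k\to\infty$, however slowly, scoring rules attain even the optimal constant. Yet a single report made after two signals can strictly improve on that constant.
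\end{abstract}

\noindent{\small\textbf{Keywords---} Scoring rules, dynamic contracts, moral hazard, sequential sampling.}

\noindent{\small\textbf{JEL---} D82, D83, D86}

\section{Introduction}

\subsection{Overview}

Li and Libgober (2023) ask whether a forecaster who reports over time can be made to learn more than one who submits a single final forecast. They study a technology in which learning ends when the first piece of evidence arrives. They give conditions under which a scoring rule maximizes effort, and other conditions under which none does.

Many forecasters instead accumulate evidence, one interview, record or simulation at a time. For such sampling technologies, work following Osband (1989) and Neyman, Noarov and Weinberg (2021) has compared scoring rules with one another. This paper compares them with all dynamic contracts. The comparison covers any number of unknown parameters and any smooth positive prior.

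\subsection{Model Summary}

An unknown parameter determines both the probability of a binary event and the distribution of signals. In each period an agent may buy one signal at cost $c$. Purchases and signals are private, and reports can be fabricated. A designer commits to a reward in $[0,1]$ that depends on their conversation and on the event. We study small $c$, so that the reward is large relative to the cost of one signal.

\subsection{Results and Intuition}

There is reason to expect a large gain from dynamic contracts. After $t$ signals, another $t$ signals move the forecast by about $t^{-1/2}$. A smooth scoring rule pays about $1/t$ for this movement, so learning stops at $t\approx c^{-1/2}$. A rule with a kink at the current forecast pays about $t^{-1/2}$. If reports could keep the kink at the agent's belief, as in the myopic-incentive contract of Li and Libgober, learning would continue until $t\approx c^{-2/3}$. We show that this cannot be done, and we identify where the remaining gain comes from.

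\begin{enumerate}
\item \emph{The square-root law} (Theorem~\ref{thm:rate}). Every contract induces at most order $c^{-1/2}$ signals and leaves a mean squared error of at least order $\sqrt c$. The Brier score attains both orders.
\item \emph{Late reporting} (Theorem~\ref{thm:late}). If communication opens only after $k\to\infty$ periods, scoring rules attain the optimal leading constant. The silent periods can be a negligible share of the learning phase.
\item \emph{Early reporting} (Theorem~\ref{thm:early}). When signals are coin flips, a choice between two scoring rules after two periods strictly improves that constant, for all priors outside a finite-dimensional family.
\end{enumerate}

The first two results rest on a method of forging data in real time. We construct a mixture of deviations that saves many purchases but preserves the probability of every report history and the conditional mean of the parameter given that history. A single outcome is nearly powerless against it. This holds however the contract uses the order, timing or fine detail of reports.

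\subsection{Related Literature}

The question and the class of contracts come from Li and Libgober (2023). The closest sampling model is that of Neyman, Noarov and Weinberg (2021). For coin flips with a uniform prior, they derive the $c^{-1/2}$ rate and its constant for a given smooth scoring rule, and optimize over such rules. Our Lemma~\ref{lem:static} is their formula in our setting, proved by the method of Bickel and Yahav (1967). Our contribution is the comparison with arbitrary dynamic contracts.

Static rules for information acquisition are also studied by Chen and Yu (2021), Li, Hartline, Shan and Wu (2022), Wu (2024), and Liu and Saona (2026). Gerardi and Maestri (2012) and Li (2026) study dynamic contracts for private testing and private findings. Deb, Pai and Said (2018) screen forecasters, and Chambers and Lambert (2021) elicit their evolving beliefs, in both cases with free information. The contract in Theorem~\ref{thm:early} is a form of sequential screening (Courty and Li, 2000).

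Several ideas in the proofs have precedents. Bounding incentives by deviations that are hard to detect is standard; see Rahman (2012). The deviation in Section~\ref{sec:coin} is adapted from the lookdown construction of Donnelly and Kurtz (1999). Stretching a sample into a longer one is the sample amplification problem of Axelrod, Garg, Sharan and Valiant (2020). Our forger also resembles the insider of Kyle (1985), whose orders leave the law of the observed process unchanged.

\section{Model}

\subsection{Information Acquisition}

The parameter $\theta$ lies in a compact convex set $\Theta\subset\mathbb R^d$ with nonempty interior. Its prior density $\pi$ is Lipschitz and strictly positive. Given $\theta$, the event $\omega\in\{0,1\}$ and the signals $x_1,x_2,\dots$ are independent. The event $\omega=1$ has probability $p(\theta)$, and each signal has law $f_\theta$ on a finite set $S$.

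We assume that $p$ and $f_\theta(x)$ are smooth on a neighborhood of $\Theta$. On $\Theta$ we assume that $f_\theta(x)>0$, that $\theta\mapsto f_\theta$ is injective, that the Fisher information $I(\theta)$ is nonsingular, and that $\nabla p\ne0$. Put
\[
s_\theta(x)=\nabla\log f_\theta(x),\qquad v(\theta)=\nabla p^\top I^{-1}\nabla p,\qquad J=p(\Theta).
\]
Let $h_t=(x_1,\dots,x_t)$, with empirical distribution $e_t$. Write $\nu_t[\cdot]$ and $\Var_t$ for the posterior expectation and variance given $h_t$, and set
\[
\mu_t=\nu_t[p],\qquad \bar\theta_t=\nu_t[\theta],\qquad \delta_t=\theta-\bar\theta_t,\qquad \Sigma_t=\nu_t[\delta_t\delta_t^\top].
\]

\subsection{Contracting}

There are $T$ periods, where $T\ge1/c$ is finite but otherwise arbitrary. In each period the agent may privately buy the next signal at cost $c\le 1$. The two parties then exchange messages. A \emph{contract} commits the designer to possibly random rules for her messages and for a final reward vector $(r_0,r_1)\in[0,1]^2$. The event is revealed after period $T$. An agent who bought $N$ signals gets $r_\omega-cN$.

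We always consider a contract together with a best response. Our results hold for every choice of best response. The \emph{error} of a contract is
\[
\Err=\E\big[(p(\theta)-\mu_N)^2\big].
\]
This credits the designer with everything the agent learns. A contract is \emph{silent for $k$ periods} if no messages are exchanged in periods $1,\dots,k$.

\subsection{Static Implementation}

A \emph{scoring rule} uses a single report, made in period $T$. For a convex $C^2$ function $U$ on $J$, the rule $U$ pays $U(q)+U'(q)(\omega-q)$ for the report $q\in J$. Let $\mathcal U$ be the set of measurable $u\ge0$ on $J$ with
\[
\int_J q\,u(q)\,dq\le1,\qquad \int_J(1-q)\,u(q)\,dq\le1 .
\]
Every continuous $u\in\mathcal U$ is the curvature $U''$ of a feasible rule: take $r_1(q)=\int_{y\le q}(1-y)u(y)\,dy$ and $r_0(q)=\int_{y\ge q}y\,u(y)\,dy$. The Brier score $1-(\omega-q)^2$ has $u=2$. Define
\[
n_u(\theta)=\sqrt{v(\theta)\,u(p(\theta))/2},\qquad \Gamma=\inf_{u\in\mathcal U}\E[v/n_u].
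\]

\begin{lemma}[Effort under a Scoring Rule]\label{lem:static}
Fix a scoring rule whose curvature $u$ is continuous and positive on $J$. As $c\to0$, $\sqrt c\,N\to n_u(\theta)$ in probability and $\Err/\sqrt c\to\E[v/n_u]$. The infimum of the latter limit over such rules is $\Gamma$.
\end{lemma}

\noindent\textbf{Main Question:} \emph{By how much can unrestricted contracts improve on Lemma~\ref{lem:static}?}

\section{Structures of Dynamic Incentives}

\subsection{Reducing Deviations to Forgeries}

Fix a contract and a best response. Collect the randomization of both parties in a variable $\xi$, independent of $(\theta,\omega,x_1,x_2,\dots)$. Together they form a machine that requests signals one at a time. Thus $N$ is a stopping time for $(\xi,h_t)$, and $(r_0,r_1)$ is a function of $(\xi,h_N)$. Write
\[
b=r_1-r_0,\qquad W=r_0+b\,p(\theta)-cN .
\]
In a \emph{forgery}, the agent runs the same machine but answers its requests by a procedure of his own, buying at most one true signal per request. He therefore respects the calendar. His \emph{savings} are the number of requests minus the number of purchases.

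Suppose that, given $\theta$, the first $T$ answers have likelihood ratio $\Lambda(\theta;h_T)$ relative to true signals. The forgery then earns $\E[\Lambda W]$ plus $c$ times the expected savings. Hence
\begin{equation}\label{IC}
\E[(\Lambda-1)W]+c\cdot(\text{expected savings})\le0. \tag{IC}
\end{equation}
The agent can also invent all answers after a given history, at a loss of at most one unit of reward. So
\begin{equation}\label{quit}
\E[cN\mid h_t]\le ct+1\qquad\text{for all }t\ge0.
\end{equation}

\subsection{An Efficient Forgery}

Suppose the agent believes that $\theta$ is near $\vartheta$. Inventing one signal $z\sim f_\vartheta$ saves one purchase and changes $\nabla\Lambda(\vartheta)$ by $-s_\vartheta(z)$. The next lemma obtains almost twice the savings for the same distortion. The factor two is what makes Theorem~\ref{thm:late} sharp.

\begin{lemma}[Block Forgery]\label{lem:block}
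Let $\eta\in(0,1)$ and $\eta'>0$. There are $L\in\mathbb N$ and positive numbers $\bar\alpha_1,\dots,\bar\alpha_L$, with sum $A$, such that for every $\vartheta\in\Theta$ some forgery of $L$ consecutive answers $z_1,\dots,z_L$ has the following properties. Let $\Lambda_i(\theta)$ be the likelihood ratio of the first $i$ answers.
\begin{enumerate}
\item[(a)] $\Lambda_i(\vartheta)=1$.
\item[(b)] $|\nabla\Lambda_i(\vartheta)-\nabla\Lambda_{i-1}(\vartheta)+\alpha_i s_\vartheta(z_i)|\le\eta'A/L$, where $\alpha_i\in[0,\bar\alpha_i]$ depends only on $z_1,\dots,z_{i-1}$.
\item[(c)] On a set of answer strings of $f_\vartheta^{\otimes L}$-probability at least $1-\eta$, the savings are at least $(2-\eta)A$.
\end{enumerate}
\end{lemma}

\subsection{The Effort Inequality}

Fix a compact $K\subset\operatorname{int}\Theta$. Call $h_k$ \emph{regular} if $|e_k-f_\vartheta|\le k^{-1/4}$ for some $\vartheta\in K$.

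\begin{definition}[Admissible Family]
An admissible family assigns to each history $h_k$ a weight $w\in[0,1]$, which is zero unless $h_k$ is regular. When $w>0$, it also assigns a function $\phi_k$ on $\Theta$ such that, uniformly as $k\to\infty$,
\begin{gather*}
\|\phi_k\|_{C^3}=O(k^2),\qquad \nu_k[\phi_k]=0,\\
\nu_k[\phi_k\delta_k]=O(k^{1/8}),\qquad \nu_k[\phi_k\delta_k\delta_k^\top]=k\Sigma_k+o(1).
\end{gather*}
\end{definition}

\begin{proposition}[Effort Inequality]\label{prop:main}
Fix an admissible family and $\eta\in(0,1/5)$. There are numbers $\epsilon_k\to0$ and $C_k<\infty$ with the following property. For all large $k$, all $c\le1/k$, all $R\ge1$ and every contract,
\[
(1-5\eta)\,\E\big[w\min\{cN^2,R\}\big]\le\E[w\,\phi_k(\theta)W]-\E\big[w\,b\,\nu_k[\phi_kp]\big]+R\epsilon_k+cC_k .
\]
\end{proposition}

\subsection{Discussion}

Think of $\phi_t$ as $\frac t2(\delta_t^\top\Sigma_t^{-1}\delta_t-d)$, a scaled and centered chi-square statistic. We continue $\phi_k$ to later times so that its increments are nonnegative combinations of the terms $\Lambda-1$ in \eqref{IC}. The weighted savings at the $t$-th request are about $2t$, and they sum to $N^2$.

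The function $\phi_N$ has size $N$. However, its posterior products with constant and linear functions of $\theta$ are held exactly fixed. The designer can only test it against the smooth function $p$, which is linear up to $O(1/N)$ where the posterior has its mass. So the forgeries cost the agent a bounded amount of reward, and $cN^2$ must be bounded too.

\section{An Exact Illustration}\label{sec:coin}

In the model of Neyman, Noarov and Weinberg (2021), a simpler forgery gives an explicit bound for every cost. This case lies outside our standing assumptions, because signal probabilities vanish at the endpoints.

\begin{proposition}\label{prop:coin}
Let $\theta$ be uniform on $[0,1]$, and let $\omega,x_1,x_2,\dots$ be flips of a coin with bias $\theta$. Every contract satisfies $\E[N(N+1)]\le 1/(2c)$.
\end{proposition}

\begin{proof}
Let $X_t=x_1+\dots+x_t$. Consider the forgery that invents answer $t+1$, choosing $1$ with probability $(X_t+\frac12)/(t+1)$, and is otherwise truthful. Its expected savings are $\Pr[N>t]$. Its likelihood ratio satisfies $(t+1)(\Lambda-1)=\phi_{t+1}-\phi_t$, where
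\[
\phi_t=\frac{X_t^2}{2\theta}+\frac{(t-X_t)^2}{2(1-\theta)}-\frac{t(t+1)}2 .
\]
So $\phi_t$ is a martingale given $\theta$. Beta integrals give $\nu_t[\phi_t]=0$ and $\nu_t[\phi_t\theta]=\frac12-\mu_t$. Multiply \eqref{IC} by $t+1$ and sum over $0\le t<T$:
\[
\tfrac c2\,\E[N(N+1)]\le-\E[\phi_TW]=-\E[\phi_NW]=\E[b(\mu_N-\tfrac12)]\le\E|\theta-\tfrac12|=\tfrac14 .\qedhere
\]
\end{proof}

Here $v=\theta(1-\theta)$ and $\Err=\E[v/(N+2)]$. H\"older's inequality gives
\[
\Err\ge\frac{(\E v^{2/3})^{3/2}}{(2c)^{-1/2}+2}\ge0.224\sqrt c\qquad\text{for small }c.
\]
Under the Brier score, $\Err/\sqrt c\to\E\sqrt v<0.393$ (Neyman, Noarov and Weinberg, 2021, Theorem 3.3). So for small $c$, no contract lowers the root mean squared error of the Brier score by as much as 25 percent.

\section{Approaching Maximum Effort via Scoring Rules}

\subsection{Unrestricted Reporting}

\begin{theorem}[Square-Root Law]\label{thm:rate}
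For every $\epsilon>0$ there is $R<\infty$ such that, for all small $c$, every contract satisfies
\[
\Pr\big[N>\sqrt{R/c}\,\big]\le\epsilon .
\]
There is also $\gamma>0$ such that, for all small $c$, every contract has $\Err\ge\gamma\sqrt c$. The Brier score has $\sqrt c\,N\to\sqrt{v(\theta)}$ in probability and $\Err/\sqrt c\to\E\sqrt v$.
\end{theorem}

The constants depend on the learning technology and the prior, but not on the deadline or the protocol. The proof fixes a large $k$ in Proposition~\ref{prop:main}. The term $\E[w\phi_kW]$ captures whatever the contract achieves with reports on the first $k$ signals. It is $O(k^2)$ regardless of $c$.

\subsection{Late Reporting}

\begin{theorem}[Late Reports Add Nothing to First Order]\label{thm:late}
Let $c_j\to0$ and $k_j\to\infty$, at any rates. For each $j$, take a contract for cost $c_j$ that is silent for $k_j$ periods.
\begin{enumerate}
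\item If $(\theta,\sqrt{c_j}\,N)$ converges in distribution to $(\theta,n)$, then there is $u\in\mathcal U$ with
\[
\E[n^2\mid\theta]\le n_u(\theta)^2\qquad\text{almost surely.}
\]
\item $\liminf_j\Err/\sqrt{c_j}\ge\Gamma$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:static}, scoring rules come arbitrarily close to $\Gamma$. Part 1 is a stronger comparison, since one curvature function bounds effort at almost every parameter value simultaneously.

The proof uses the silent periods twice. First, the agent can resample one of his first $k$ signals before he reports any of them. This deviation removes the term $\E[w\phi_kW]$. Second, he can estimate $p(\theta)$ well while every option in the contract is still open. His expected bet $b$ must then be close to the slope of a single convex function. The remaining term in Proposition~\ref{prop:main} measures the curvature of that function.

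\section{Insufficiency under Early Reporting}

The silent periods in Theorem~\ref{thm:late} cannot be dropped.

\begin{theorem}[One Early Report Helps]\label{thm:early}
Let $\Theta\subset(0,1)$, and let $\omega,x_1,x_2,\dots$ be flips of a coin with bias $\theta$. Suppose either that $\pi$ is not the ratio of an affine function to a polynomial of degree at most two, or that $\pi$ is uniform on an interval centered at $1/2$. Then there are two scoring rules such that letting the agent choose between them at the end of period $2$ gives
\[
\lim_{c\to0}\Err/\sqrt c<\Gamma .
\]
\end{theorem}

Bounded rewards limit the total curvature of a scoring rule. After two heads, the designer would like to reallocate curvature to suit the updated distribution of $\theta$. The proof finds a reallocation that lowers the error and that, after two flips, attracts only an agent who has seen two heads.

\section{Additional Observations and Final Thoughts}

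\paragraph{The price of unverifiable data.} Raising the reward bound to $\bar r$ is the same as replacing $c$ by $c/\bar r$. By Theorem~\ref{thm:rate}, inducing $n$ signals with probability bounded away from zero requires a reward of order $cn^2$ under any contract. Verifiable signals would cost $cn$.

\paragraph{Final remarks.} Under sequential sampling, unrestricted advice can improve on summarized advice, but only by a bounded factor, and only if reporting begins within a bounded number of periods. We have not determined the optimal constant when reports are allowed from the start. It is also open whether boundedly many early reports, followed by a scoring rule, approach that constant.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Axelrod, B., Garg, S., Sharan, V., and Valiant, G. (2020). Sample amplification: Increasing dataset size even when learning is impossible. \emph{ICML}.

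Bickel, P. and Yahav, J. (1967). Asymptotically pointwise optimal procedures in sequential analysis. \emph{Fifth Berkeley Symposium on Mathematical Statistics and Probability}.

Chambers, C. and Lambert, N. (2021). Dynamic belief elicitation. \emph{Econometrica}, 89.

Chen, Y. and Yu, F.-Y. (2021). Optimal scoring rule design under partial knowledge. arXiv:2107.07420.

Courty, P. and Li, H. (2000). Sequential screening. \emph{Review of Economic Studies}, 67.

Deb, R., Pai, M., and Said, M. (2018). Evaluating strategic forecasters. \emph{American Economic Review}, 108.

Donnelly, P. and Kurtz, T. (1999). Particle representations for measure-valued population models. \emph{Annals of Probability}, 27.

Gerardi, D. and Maestri, L. (2012). A principal--agent model of sequential testing. \emph{Theoretical Economics}, 7.

Kyle, A. (1985). Continuous auctions and insider trading. \emph{Econometrica}, 53.

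Li, Hongcheng (2026). Contracting for experimentation with private findings. arXiv:2611.01037.

Li, Y., Hartline, J., Shan, L., and Wu, Y. (2022). Optimization of scoring rules. \emph{EC}.

Li, Y. and Libgober, J. (2023). Incentivizing forecasters to learn: Summarized vs.\ unrestricted advice. arXiv:2310.19147.

Liu, Y. and Saona, R. (2026). Proper and optimal scoring rules for risk-averse agents. arXiv:2611.30563.

Neyman, E., Noarov, G., and Weinberg, S.~M. (2021). Binary scoring rules that incentivize precision. \emph{EC}; arXiv:2002.10669.

Osband, K. (1989). Optimal forecasting incentives. \emph{Journal of Political Economy}, 97.

Rahman, D. (2012). But who will monitor the monitor? \emph{American Economic Review}, 102.

Wu, F. (2024). Incentivizing information acquisition. arXiv:2410.13978.\par}

\appendix

\section{Posterior Estimates}

The letter $C$ denotes constants that may change from line to line. Let $\hat\theta_t$ maximize $\mathcal L(\theta)=\sum_xe_t(x)\log f_\theta(x)$ over $\Theta$. Pinsker's inequality and our assumptions give $\mathrm{KL}(f_\vartheta\|f_\theta)\ge|\theta-\vartheta|^2/C$. The inequality $\mathcal L(\hat\theta_t)\ge\mathcal L(\vartheta)$ gives $\mathrm{KL}(f_\vartheta\|f_{\hat\theta_t})\le C|e_t-f_\vartheta|\,|\hat\theta_t-\vartheta|$. Hence
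\begin{equation}\label{mle}
|\hat\theta_t-\vartheta|\le C|e_t-f_\vartheta|\qquad\text{for all }\vartheta\in\Theta .
\end{equation}

\begin{lemma}[Laplace Approximation]\label{lem:laplace}
Fix a compact $K\subset\operatorname{int}\Theta$. Suppose $|e_t-f_\vartheta|\le\epsilon$, where $\vartheta\in K$ and $\epsilon$ is small enough. Then $\hat\theta_t$ is interior and $\bar\theta_t-\hat\theta_t=O(1/t)$. For $j\le6$,
\[
\nu_t[|\delta_t|^j]=O(t^{-j/2}),\qquad \nu_t[\delta_t^{\otimes j}]=O(t^{-(j+1)/2})\ \text{ if $j$ is odd},
\]
and the $j$-th moments of $\sqrt t\,\delta_t$ are those of $\mathcal N(0,I(\vartheta)^{-1})$ up to $O(\epsilon+t^{-1/2})$. The bounds are uniform in the history.
\end{lemma}

\begin{proof}
In $C^2$ norm, $\mathcal L$ is within $O(\epsilon)$ of $\sum_xf_\vartheta(x)\log f_\theta(x)$. So $\hat\theta_t$ is interior, $\hat I:=-\nabla^2\mathcal L(\hat\theta_t)=I(\vartheta)+O(\epsilon)$, and
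\begin{equation}\label{growth}
\mathcal L(\hat\theta_t)-\mathcal L(\theta)\ge|\theta-\hat\theta_t|^2/C\qquad\text{on }\Theta .
\end{equation}
Put $y=\sqrt t(\theta-\hat\theta_t)$. Its posterior density is proportional to $\pi(\theta)e^{t(\mathcal L(\theta)-\mathcal L(\hat\theta_t))}/\pi(\hat\theta_t)$. By Taylor's theorem and \eqref{growth}, this differs from $e^{-y^\top\hat Iy/2}$ by at most $Ct^{-1/2}(|y|+|y|^3)e^{-|y|^2/C}$. The same bound holds outside $\Theta$, where the density is zero and $|y|\ge\sqrt t/C$. So the moments of $y$ are those of $\mathcal N(0,\hat I^{-1})$ up to $O(t^{-1/2})$. Centering gives the claims.
\end{proof}

In particular, $t\Var_t(p)\to v(\theta)$ almost surely. Also, $p(\theta)$ has a density, because $\nabla p\neq0$.

\section{Dynamic Incentives}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Choose $\rho\in(1-\eta,1)$. Then choose a small $\beta\in(0,1-\rho^2)$ and a large integer $H$ so that
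\begin{equation}\label{ratio}
\frac{H-(H-1)\rho^2/(1-\beta)}{1+(H-1)(1-\rho)}>2-\eta .
\end{equation}
This is possible because the left side tends to $1+\rho$ as $\beta\to0$ and $H\to\infty$. For a large integer $m$, put $m_0=\lfloor(1-\beta)m\rfloor$, $m_1=\lfloor\rho^2m\rfloor$ and $L=Hm_0$. In this proof, expectations are under $\vartheta$ and $s=s_\vartheta$. Limits are as $m\to\infty$ and are uniform in $\vartheta$.

\step{Step One: Stretching a batch.} Let $x\sim f_\vartheta^{\otimes m_1}$ and $z\sim f_\vartheta^{\otimes m}$. Scores are bounded and $\Theta$ is compact. By the central limit theorem, both $m^{-1/2}\sum_is(x_i)$ and $\rho m^{-1/2}\sum_js(z_j)$ converge to $\mathcal N(0,\rho^2I(\vartheta))$ in quadratic Wasserstein distance. So $x$ and $z$ can be coupled with
\[
\E\Big|\sum_is(x_i)-\rho\sum_js(z_j)\Big|^2=o(m).
\]
Permuting $z$ at random makes the coupling symmetric in its coordinates. Then
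\[
F(z)=\E\Big[\sum_is(x_i)\,\Big|\,z\Big]-\rho\sum_js(z_j)
\]
is symmetric, has mean zero, and satisfies $\E|F|^2=o(m)$. Let $\Delta_j(z_j;z_{<j})=\E[F\mid z_{\le j}]-\E[F\mid z_{<j}]$.

Now draw $x$ from $f_\theta^{\otimes m_1}$, and draw $z$ from its conditional law given $x$ in this coupling. The likelihood ratio of $z_{\le j}$ relative to true signals is
\[
\E\Big[\prod_i\frac{f_\theta(x_i)}{f_\vartheta(x_i)}\,\Big|\,z_{\le j}\Big]\prod_{i\le j}\frac{f_\vartheta(z_i)}{f_\theta(z_i)} .
\]
At $\theta=\vartheta$ it equals $1$, and its gradient has increments $-(1-\rho)s(z_j)+\Delta_j$.

By symmetry, for each $y\in S$,
\[
\Delta_j(y;z_{<j})=\E[F\mid z_{<j},z_m=y]-\E[F\mid z_{<j}].
\]
For fixed $y$, this is a martingale in $j$. So $\E|\Delta_j|^2$ is nondecreasing in $j$. These terms sum to $\E|F|^2$, so $\E|\Delta_{m_0}|^2\le\E|F|^2/(\beta m)=o(1)$. As $f_\vartheta(y)$ is bounded below, Doob's inequality gives
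\begin{equation}\label{doob}
\Pr\Big[\max_{j\le m_0}\max_{y\in S}|\Delta_j(y;z_{<j})|>\eta'(1-\rho)\Big]=o(1).
\end{equation}

\step{Step Two: Working in real time.} Split the $L$ requests into $H$ rounds of length $m_0$. In every round but the last, buy a true signal at each of the first $m_1$ requests. In round one, answer with independent draws from $f_\vartheta$. In each later round, stretch the previous round's purchases as in Step One, and answer with the first $m_0$ coordinates.

Before any answer in a later round for which $\max_y|\Delta_j(y;z_{<j})|>\eta'(1-\rho)$, abandon the procedure and pass on fresh true signals from then on. This decision depends only on earlier answers, so it freezes the likelihood ratio.

Without abandonment, the answers in different rounds are independent given $\theta$, so their likelihood ratios multiply. Set $\bar\alpha_i=1$ in round one and $\bar\alpha_i=1-\rho$ afterwards. Let $\alpha_i=\bar\alpha_i$ until abandonment and $\alpha_i=0$ from then on. Since $A=m_0(1+(H-1)(1-\rho))\ge(1-\rho)L$, properties (a) and (b) hold. Without abandonment the savings are $Hm_0-(H-1)m_1$. So (c) follows from \eqref{ratio} and \eqref{doob} for large $m$.
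\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $C_0=2\max_{\theta,x}|I(\theta)^{-1}s_\theta(x)|$, and apply Lemma~\ref{lem:block} with $\eta'=\eta/(2C_0)$. The resulting likelihood ratios have $C^3$ norms bounded in terms of $L$. Below, constants may depend on $\eta$ and on the admissible family. They do not depend on $k$, $t$, $c$ or the contract. The symbol $o(1)$ refers to $k\to\infty$ and is uniform in $t\ge k$. We work on the event $w>0$.

\step{Step One: The induction.} We define functions $\phi_t(\theta;h_t)$ for $t>k$ recursively, as a martingale given $\theta$. Put
\[
B=\nu_k[\phi_k\delta_k],\qquad M_t=\nu_t[\phi_t\delta_t\delta_t^\top],\qquad \widetilde M_t=\nu_t[\phi_t\theta\theta^\top].
\]
Let $t^\circ=\max\{k,\lceil t/2\rceil\}$, and let $\sigma$ be the first $t>k$ with
\[
|e_t-e_{t^\circ}|+|\widetilde M_t-\widetilde M_{t^\circ}|>t^{-1/4}.
\]
After $\sigma$ we keep $\phi_t=\phi_\sigma$. For $k\le t\le\sigma$ we maintain, with a suitable constant $C_1$,
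\begin{equation}\label{ind}
\|\phi_t\|_{C^3}\le C_1t^2,\qquad \nu_t[\phi_t]=0,\qquad \nu_t[\phi_t\theta]=B .
\end{equation}

Let $k\le t<\sigma$. Iterating $t\mapsto t^\circ$ shows that $e_t-e_k$ and $\widetilde M_t-\widetilde M_k$ are $O(k^{-1/4})$. So Lemma~\ref{lem:laplace} applies at $t$, and with \eqref{mle} it gives $\bar\theta_t-\bar\theta_k=O(k^{-1/4})$. We have $M_t=\widetilde M_t-B\bar\theta_t^\top-\bar\theta_tB^\top$ and $B=O(k^{1/8})$. Therefore
\begin{equation}\label{M}
M_t=M_k+o(1)=t\Sigma_t+o(1).
\end{equation}

Drop the subscript $t$. Taylor's theorem gives $\phi=\phi(\bar\theta)+\nabla\phi(\bar\theta)\cdot\delta+Q(\delta)+O(t^2|\delta|^3)$, where $Q$ is a quadratic form with coefficients $O(t^2)$. By Lemma~\ref{lem:laplace}, the two equalities in \eqref{ind} force $\phi(\bar\theta)=O(t)$ and $\Sigma\nabla\phi(\bar\theta)=B+O(1)$. Thus $\nabla\phi(\bar\theta)=O(t^{9/8})$, and
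\begin{equation}\label{phi}
|\phi|\le C(t+t^2|\delta|^2),\qquad \nu[\phi\,\delta^{\otimes3}]=O(t^{-7/8}).
\end{equation}

For a next answer $z$, let $\bar f(z)=\nu[f_\theta(z)]$, $\ell=f_\theta(z)/\bar f(z)$ and $s=s_{\bar\theta}(z)$. Then
\[
\nu_{t+1}[\,\cdot\,]=\nu[\ell\,\cdot\,],\qquad \ell=1+s\cdot\delta+O(|\delta|^2+1/t).
\]
In particular, $\bar\theta_{t+1}-\bar\theta_t=O(1/t)$. From \eqref{ind} and \eqref{phi},
\begin{equation}\label{phil}
\begin{gathered}
\nu[\phi\ell]=O(t^{1/8}),\qquad \nu[\phi\ell\delta]=B+Ms+O(t^{-1/2}),\\
\nu[\phi\ell\delta\delta^\top]=M+O(t^{-7/8}).
\end{gathered}
\end{equation}

\step{Step Two: Block forgeries.} For each $t'\ge k$, consider the following forgery. Answer the first $t'$ requests truthfully. If $\sigma>t'$, run Lemma~\ref{lem:block} with $\vartheta=\bar\theta_{t'}$. Return to fresh true signals after $L$ answers or at time $\sigma$, whichever comes first. Here $\sigma$ is computed from the answers. Give this forgery the multiplier $(1-\eta)t'/A$.

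Let $\Psi(\theta,z)$ be the sum, with these multipliers, of the increments of the likelihood ratios at answer $t+1$. Only $t-L<t'\le t$ contribute. So $\|\Psi\|_{C^3}=O(t)$, and $\sum_zf_\theta(z)\Psi(\theta,z)=0$. Since $\bar\theta_{t'}-\bar\theta_t=O(1/t)$, properties (a) and (b) give
\[
\Psi=(\varrho-Ds)\cdot\delta+O(1+t|\delta|^2).
\]
Here $D\in[0,(1-\eta)t]$ depends only on $h_t$, and the vector $\varrho=\varrho(h_t,z)$ satisfies $|\varrho|\le\eta't$. The same expansion holds for $\Psi\ell$. Hence
\begin{equation}\label{psil}
\begin{gathered}
\nu[\Psi\ell]=O(1),\qquad \nu[\Psi\ell\delta]=\Sigma(\varrho-Ds)+O(t^{-1/2}),\\
\nu[\Psi\ell\delta\delta^\top]=O(1/t).
\end{gathered}
\end{equation}

\step{Step Three: An exact correction.} Put $a=t-D\in[\eta t,t]$. Let $\chi(x)$ be $I(\bar\theta)^{-1}s_{\bar\theta}(x)$ minus its mean under $\bar f$, and let $\tau(\theta)=\sum_xf_\theta(x)\chi(x)$. Then $|\chi|\le C_0$, $\nu[\tau]=0$ and $\tau=\delta+O(|\delta|^2+1/t)$. So $\nu[\delta\tau^\top]=\Sigma+O(t^{-3/2})$ is invertible. Define $y_0(z)\in\mathbb R$ and $y_1(z)\in\mathbb R^d$ by
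\begin{equation}\label{y}
a\,y_0=-\nu[(\phi+\Psi)\ell],\qquad a\,\nu[\delta\tau^\top]\,y_1=B+a\,\nu[\ell\delta]-\nu[(\phi+\Psi)\ell\delta].
\end{equation}
Both have mean zero under $\bar f$. This follows from \eqref{ind}, $\sum_z\bar f\ell=1$ and $\sum_z\bar f\ell\Psi=0$.

By \eqref{phil} and \eqref{psil}, $y_0=O(t^{-7/8})$, and the right side of the second equation in \eqref{y} equals
\[
(t\Sigma-M)s-\Sigma\varrho+O(t^{-1/2}).
\]
So \eqref{M} gives $|y_1|\le\eta'/\eta+o(1)=1/(2C_0)+o(1)$. For large $k$, therefore,
\[
G(z\mid x)=\bar f(z)\big(1+y_0(z)+y_1(z)\cdot\chi(x)\big)
\]
is a Markov kernel.

Consider the forgery that, if $\sigma>t$, passes the true signal $t+1$ through $G$, and is otherwise truthful. Its likelihood ratio is $(1+y_0+y_1\cdot\tau)/\ell$. Use it with probability $a/t$ and give it the multiplier $t$. Define
\[
\phi_{t+1}=\phi+\Psi+a\Big(\frac{1+y_0+y_1\cdot\tau}{\ell}-1\Big).
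\]
The increment has mean zero given $(\theta,h_t)$. Its $C^3$ norm is at most $C_2t$. The constant $C_2$ does not depend on $C_1$, because $|y_0|\le1$ and $|y_1|\le1/C_0$. Choosing $C_1\ge C_2$ preserves the norm bound in \eqref{ind}.

For any function $g$ of $\theta$,
\[
\nu_{t+1}[\phi_{t+1}g]=\nu\big[\big((\phi+\Psi)\ell+a(1+y_0+y_1\cdot\tau-\ell)\big)g\big].
\]
By \eqref{y}, this equals $0$ for $g=1$ and $B$ for $g=\delta$. The induction is complete.

For $g=\delta\delta^\top$, the same expression equals $M+O(t^{-7/8})$, by \eqref{phil}, \eqref{psil} and Lemma~\ref{lem:laplace}. Since $\theta\theta^\top-\delta\delta^\top$ is affine in $\theta$, we get $\widetilde M_{t+1}-\widetilde M_t=O(t^{-7/8})$. The process $\widetilde M_{\min\{t,\sigma\}}$ is a martingale in $h_t$, because $\phi_t$ is a martingale given $\theta$. Azuma's inequality for this process and Hoeffding's inequality for $e_t$ give
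\begin{equation}\label{tail}
\Pr[w>0,\ \sigma=t]\le C\exp(-t^{1/4}/C).
\end{equation}

\step{Step Four: Adding the constraints.} Carry out each of these forgeries only with probability $w(h_k)$. Add their constraints \eqref{IC} with the stated multipliers, over starting times $k,\dots,T-1$. The terms $\Lambda-1$ sum to $w(\phi_T-\phi_k)$.

Let $Y=\min\{N,\sigma\}$. Savings are never negative. The block started at $t$ saves at least $(2-\eta)A$ if $Y\ge t+L$ and its answers lie in the set of Lemma~\ref{lem:block}(c). Condition on $(\xi,h_t)$ with $Y>t$. The block's likelihood ratio is $1+O(|\delta_t|)$. The next $L$ true signals miss that set with probability at most $\eta+O(\nu_t[|\delta_t|])$. So, for large $k$, the block's expected savings are at least
\[
(2-\eta)A\;\E\big[w\,(\one\{Y\ge t+L\}-2\eta\,\one\{Y>t\})\big].
\]
Moreover,
\begin{align*}
\sum_{t\ge k}t\,(\one\{Y\ge t+L\}-2\eta\,\one\{Y>t\})&\ge\frac{Y^2}2-LY-\frac{k^2}2-\eta Y^2\\
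&\ge(1-3\eta)\frac{Y^2}2-\frac{L^2}{2\eta}-\frac{k^2}2 .
\end{align*}
It follows that
\begin{equation}\label{sum}
(1-5\eta)\,c\,\E[wY^2]\le\E[w\phi_kW]-\E[w\phi_TW]+cC_k .
\end{equation}

It remains to evaluate $\E[w\phi_TW]$. Let $N'=\max\{N,k\}$. On $\{N'=t<\sigma\}$, the payoff $W$ is a function of $(\theta,\xi,h_t)$. So we may replace $\phi_T$ by $\phi_t$ and then average over $\theta$. By \eqref{ind}, the result is $b\,\nu_t[\phi_tp]$. By \eqref{M} and \eqref{phi},
\[
\nu_t[\phi_tp]=B\cdot\nabla p(\bar\theta_t)+\tfrac12\operatorname{tr}\big(M_t\nabla^2p(\bar\theta_t)\big)+O(t^{-1/2})=\nu_k[\phi_kp]+o(1).
\]
By \eqref{quit} and \eqref{ind}, the event $\{\sigma=t\le N'\}$ contributes at most $Ct^3\Pr[w>0,\sigma=t]$ in absolute value. By \eqref{tail}, these terms sum to $o(1)$ over $t>k$, and also $k^2\Pr[w>0,\sigma<\infty]=o(1)$. Thus
\[
\E[w\phi_TW]=\E\big[w\,b\,\nu_k[\phi_kp]\big]+o(1).
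\]
Finally, $c\,\E[wY^2]\ge\E[w\min\{cN^2,R\}]-R\Pr[w>0,\sigma<\infty]$. Substituting both facts in \eqref{sum} proves the proposition.
\end{proof}

\section{Scoring Rules and Dynamic Contracts}

\subsection{The Static Benchmark}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
The agent minimizes $\E[\Reg_N+cN]$, where $\Reg_t=\nu_t[U(p)]-U(\mu_t)>0$. By Lemma~\ref{lem:laplace}, $t\Reg_t\to n_u(\theta)^2$ almost surely. Therefore $X_c=(\Reg_N+cN)/\sqrt c$ has $\liminf_{c\to0} X_c\ge2n_u(\theta)$ almost surely, for any choice of stopping times.

The agent can buy $m=\lceil c^{-1/4}\rceil$ signals, then buy $\lceil n_u(\hat\theta_m)/\sqrt c\,\rceil$ more, and report $p$ at the maximum likelihood estimate from the second batch. For a batch of size $t$, his expected loss given $\theta$, relative to reporting $p(\theta)$, is $O(1/t)$ uniformly by \eqref{mle}. For interior $\theta$ it is $(n_u(\theta)^2+o(1))/t$, by asymptotic normality and the fourth-moment bound that \eqref{mle} provides. Dominated convergence gives $\limsup\E X_c\le2\E n_u$.

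The two bounds imply $X_c\to2n_u(\theta)$ in $L^1$. Hence $N\to\infty$ in probability. Since $n\mapsto n_u^2/n+n$ is minimized only at $n_u$, we get $\sqrt c\,N\to n_u(\theta)$ in probability. Next, $\Var_N(p)/\sqrt c$ converges in probability to $v/n_u$. It is at most $CX_c$, and so is uniformly integrable. This gives the limit of $\Err/\sqrt c$.

Every feasible rule has its curvature in $\mathcal U$, because $r_1'=(1-q)u$ and $r_0'=-qu$. Conversely, take $u\in\mathcal U$ and replace it by $(1-\epsilon)u+\epsilon\in\mathcal U$. This multiplies $\E[v/n_u]$ by at most $(1-\epsilon)^{-1/2}$. Approximate the result in $L^1$ by continuous functions that are at least $\epsilon$, and rescale them into $\mathcal U$ by factors tending to one. Bounded convergence shows that the infimum is $\Gamma$.
\end{proof}

\subsection{Unrestricted Reporting}

Given $h_k$, let $\lambda_i(\theta)=f_\theta(x_i)^{-1}/\nu_k[f_\theta(x_i)^{-1}]$. This is the density, relative to $\nu_k$, of the posterior that omits $x_i$.

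\begin{lemma}[Resampling]\label{lem:jack}
Let $h_k$ be regular, and let $|a_i-1|\le\beta/k$ for all $i\le k$, where $1\le\beta=O(k^{1/8})$. Then $\phi_k=\frac k2\sum_ia_i(\lambda_i-1)$ meets the four conditions for admissibility, and $\nu_k[\phi_kp]=O(\beta)$.
\end{lemma}

\begin{proof}
The first two conditions are immediate. At $\bar\theta_k$, with $s=s_{\bar\theta_k}(x_i)$,
\[
\nabla\lambda_i=-s+O(1/k),\qquad \nabla^2\lambda_i=2ss^\top-\frac{\nabla^2f_\theta(x_i)}{f_\theta(x_i)}+O(1/k).
\]
The scores sum to zero at $\hat\theta_k$, so they sum to $O(1)$ at $\bar\theta_k$. Thus $\nabla\phi_k(\bar\theta_k)=O(\beta k)$. Also $\nabla^2\phi_k(\bar\theta_k)=k^2(I(\vartheta)+o(1))$, with $\vartheta$ as in the definition of regularity.

Taylor's theorem and Lemma~\ref{lem:laplace} now give $\nu_k[\phi_k\delta_k]=O(\beta)$ and $\nu_k[\phi_kp]=O(\beta)$. The matrix $\nu_k[\phi_k\delta_k\delta_k^\top]$ is the posterior covariance of $\phi_k$ with $\delta_k\delta_k^\top$. Up to $o(1)$, only the quadratic term of $\phi_k$ contributes to it. For $y\sim\mathcal N(0,I^{-1})$ we have $\operatorname{Cov}(\frac12y^\top Iy,\,yy^\top)=I^{-1}$. So the matrix equals $I(\vartheta)^{-1}+o(1)=k\Sigma_k+o(1)$.
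\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Choose $K$ with prior mass above $1-\epsilon/3$. Let $w$ be the indicator of regularity, and take $\phi_k$ from Lemma~\ref{lem:jack} with all $a_i=1$. Set $\eta=1/10$. Fix $k$ so large that Proposition~\ref{prop:main} applies, $\Pr[w=0]\le\epsilon/3$, and $2\epsilon_k\le\epsilon/3$. By \eqref{quit}, $\E|W|\le2$. So for $c\le1/k$,
\[
\tfrac R2\Pr[w=1,\ cN^2>R]\le Ck^2+C_k+R\epsilon_k .
\]
A large $R$ gives the first claim.

Now take $\epsilon=1/4$ and $t=\lceil\sqrt{R/c}\,\rceil$. For small $c$, we have $t\Var_t(p)\ge\frac12\min v$ with probability at least $3/4$. Hence
\[
\Err\ge\E[\Var_t(p)\,\one\{N\le t\}]\ge\frac{\min v}{4t}.
\]
The claims about the Brier score are Lemma~\ref{lem:static} with $u=2$.
\end{proof}

\subsection{Late Reporting}

\begin{proof}[Proof of Theorem~\ref{thm:late}]
Throughout, we let $j\to\infty$ with $k$ fixed, and then let $k\to\infty$.

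\step{Step One: A limiting scoring rule.} Let $U_j(q)$ be the supremum of $\E[r_0]+q\,\E[b]$ over strategies in contract $j$ that buy nothing. It is a supremum of affine functions with values in $[0,1]$ at $q=0$ and $q=1$. Pass to a subsequence along which $U_j$ converges uniformly to a convex function $U$ on $[0,1]$. We may also assume that, for every finite history $h$, the expectations $\E[r_0\mid h]$ and $\E[b\mid h]$ converge to limits $r_h$ and $b_h$.

Wherever $U$ is differentiable, $U+(1-q)U'$ and $U-qU'$ lie in $[0,1]$. Their differentials are $(1-q)\,dU'$ and $-q\,dU'$. Let $u$ be the density of the absolutely continuous part of $dU'$, restricted to $J$. Then $u\in\mathcal U$.

The agent can simulate a signal sequence from its conditional law given $h$ without buying anything. So $r_h+b_hq\le U(q)$ for all $q$. Once $k_j\ge k$, he can also buy $k$ signals and then follow any strategy that buys nothing. Hence
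\[
\E[U_j(\mu_k)]-c_jk\le\E W\le\E[r_0+b\mu_k]+\E|p(\theta)-\mu_k| .
\]
So the nonnegative gap $U(\mu_k)-r_{h_k}-b_{h_k}\mu_k$ has mean at most $\E|p(\theta)-\mu_k|$, which tends to zero. Almost surely, $\mu_k\to p(\theta)$ and $U$ is differentiable at $p(\theta)\in(0,1)$. Since $|b_h|\le1$, it follows that
\begin{equation}\label{slope}
b_{h_k}\to U'(p(\theta))\qquad\text{in }L^1 .
\end{equation}

\step{Step Two: Resampling during the silence.} Let $\zeta:\Theta\to[0,1]$ be Lipschitz with support in $\operatorname{int}\Theta$. Let $K\subset\operatorname{int}\Theta$ be a compact neighborhood of that support. Let $\hat\theta^i$ and $\mu^i$ be the maximum likelihood estimate and the forecast computed from $h_k$ without $x_i$. Put
\[
w_i=\zeta(\hat\theta^i)^{24},\qquad \Phi_k=\frac k2\sum_{i\le k}w_i(\lambda_i-1),\qquad Z_k=\nu_k[\Phi_kp]=\frac k2\sum_{i\le k}w_i(\mu^i-\mu_k).
\]

When $k_j\ge k$, the agent can deviate as follows. He buys $k$ signals in the first $k$ periods and picks $i\le k$ uniformly. With probability $w_i$, he redraws $x_i$ from its predictive law given the other $k-1$ signals. He uses the resulting list for the machine's first $k$ requests, and true signals afterwards. This is feasible because no message is due in the first $k$ periods. The extra cost is at most $c_jk$, and the likelihood ratio is $1+2\Phi_k/k^2$. So
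\begin{equation}\label{resample}
\E[\Phi_kW]\le c_jk^3/2 .
\end{equation}

Let $w=\zeta(\hat\theta_k)^{24}$ if $h_k$ is regular and $\zeta(\hat\theta_k)\ge k^{-1/8}$, and let $w=0$ otherwise. Then $w\to\zeta(\theta)^{24}$ in probability. On regular histories, \eqref{growth} gives $\hat\theta^i-\hat\theta_k=O(1/k)$. There are three cases.
\begin{itemize}
\item If $w>0$, Lemma~\ref{lem:jack} applies to $\phi_k=\Phi_k/w$, with $a_i=w_i/w$ and $\beta=C/\zeta(\hat\theta_k)$. So these weights and functions form an admissible family, and $Z_k=O(w\beta)=O(1)$.
\item If $h_k$ is regular and $w=0$, then $w_i=O(k^{-3})$, so $\|\Phi_k\|_\infty=O(1/k)$.
\item If $h_k$ is not regular and $|e_k-f_\theta|\le k^{-1/4}$, then $\theta\notin K$. By \eqref{mle}, $\Phi_k=0$ for large $k$. The event $|e_k-f_\theta|>k^{-1/4}$ has probability $O(e^{-\sqrt k/C})$, and $\|\Phi_k\|_\infty=O(k^2)$ always.
\end{itemize}
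Thus $\E[\|\Phi_k\|_\infty\one\{w=0\}]\to0$. Combine Proposition~\ref{prop:main} with \eqref{resample}, using \eqref{quit} to bound $W$ on $\{w=0\}$. After taking $j\to\infty$ and $k\to\infty$, let $R\to\infty$ and $\eta\to0$. We obtain
\begin{equation}\label{key}
\E[\zeta(\theta)^{24}n^2]\le\limsup_{k\to\infty}\big(-\E[b_{h_k}Z_k]\big).
\end{equation}

\step{Step Three: Identifying the curvature.} Let $\psi$ be smooth. The variables $w_i$ and $\mu^i$ do not depend on $x_i$, and $\mu^i$ is the expectation of $\mu_k$ given the other signals. So $\E[w_i\psi(\mu^i)(\mu^i-\mu_k)]=0$. On regular histories,
\[
\mu^i-\mu_k=-s_{\bar\theta_k}(x_i)^\top\Sigma_k\nabla p(\bar\theta_k)+O(k^{-3/2}).
\]
Other histories contribute $o(1)$, as in Step Two. Therefore
\[
-\E[\psi(\mu_k)Z_k]=\frac k2\sum_i\E\big[w_i(\mu^i-\mu_k)(\psi(\mu^i)-\psi(\mu_k))\big]\longrightarrow\tfrac12\E[\zeta^{24}v\,\psi'(p)].
\]
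Since $Z_k$ is uniformly bounded on regular histories, \eqref{slope} and \eqref{key} give
\[
\E[\zeta^{24}n^2]\le\tfrac12\E[\zeta^{24}v\,\psi'(p)]+C\,\E|U'(p)-\psi(p)|,
\]
where $C$ does not depend on $\psi$.

Because $\nabla p\ne0$, the image of the measure $\zeta^{24}v\pi\,d\theta$ under $p$ has a continuous density $g$, compactly supported in the interior of $J$. Letting $\psi$ run through mollifications of $U'$ yields
\[
\E[\zeta^{24}n^2]\le\tfrac12\int g\,dU' .
\]

Apply this with $\zeta\cdot\varsigma(p)$ in place of $\zeta$, where $\varsigma$ is Lipschitz with values in $[0,1]$. The density $g$ is then multiplied by $\varsigma^{24}$. Take a sequence of such functions $\varsigma$ that tends to $1$ Lebesgue-almost everywhere, and to $0$ almost everywhere for the singular part of $dU'$. Fatou's lemma and dominated convergence give
\[
\E[\zeta^{24}n^2]\le\tfrac12\int g\,u\,dq=\E[\zeta^{24}n_u^2].
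\]
As $\zeta$ is arbitrary, Part 1 follows.

\step{Step Four: The error.} By Theorem~\ref{thm:rate}, some subsequence that attains the lower limit in Part 2 has a distributional limit $(\theta,n)$. For $\epsilon>0$, let $N'=\max\{N,\lceil\epsilon/\sqrt{c_j}\,\rceil\}$. Then $\Err\ge\E[\Var_{N'}(p)]$, and $N'\Var_{N'}(p)\to v(\theta)$ in probability. Fatou's lemma bounds the lower limit from below by $\E[v/\max\{n,\epsilon\}]$. Let $\epsilon\to0$, and use Jensen's inequality and Part 1:
\[
\liminf_j\Err/\sqrt{c_j}\ge\E[v/n]\ge\E\big[v\,\E[n^2\mid\theta]^{-1/2}\big]\ge\E[v/n_u]\ge\Gamma.\qedhere
\]
\end{proof}

\section{Early Reporting}

\begin{proof}[Proof of Theorem~\ref{thm:early}]
Here $J=\Theta$, $v=\theta(1-\theta)$ and $\E[v/n_u]=\int\pi\sqrt{2v/u}$.

\step{Step One: The best scoring rule.} Attach multipliers $\kappa_0,\kappa_1\ge0$ to the two constraints that define $\mathcal U$, and let $\kappa(\theta)=\kappa_0\theta+\kappa_1(1-\theta)$. Minimizing the Lagrangian pointwise gives the concave dual function
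\[
C\int(\pi^2v\kappa)^{1/3}-\kappa_0-\kappa_1 .
\]
It attains its maximum away from the origin. At a maximizer, define the continuous positive function $u^*$ by
\[
\pi\sqrt{v/2}\;(u^*)^{-3/2}=\kappa .
\]
The first-order conditions of the dual say that $u^*\in\mathcal U$, with complementary slackness. So $u^*$ attains $\Gamma$. Let $U^*$ be a feasible rule with this curvature.

\step{Step Two: A second rule.} We choose a smooth $g$, supported in the interior of $\Theta$, with
\[
\E[\theta^2g]=4,\qquad \E[\theta(1-\theta)g]=\E[(1-\theta)^2g]=-1,\qquad \int(\theta^2\kappa)''g>0 .
\]
The function $(\theta^2\kappa)''$ is affine and nonzero. Under the first hypothesis on $\pi$, it is linearly independent of $\pi\theta^2$, $\pi\theta(1-\theta)$ and $\pi(1-\theta)^2$. So all four integrals can be prescribed. Under the second hypothesis, symmetry lets us take $\kappa$ constant. The three equalities can be prescribed, and they give $\E g=1$, which implies the inequality.

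For small $\epsilon>0$, the rule $U^*+\epsilon g$ has positive curvature. Its rewards are therefore monotone in the report. They agree with those of $U^*$ at the endpoints of $\Theta$, so the rule is feasible. Offer the choice between $U^*$ and $U^*+\epsilon g$.

\step{Step Three: Behavior and error.} Fix $\epsilon$ and let $c\to0$. By the proof of Lemma~\ref{lem:static}, after any history of at most two signals, the value of either rule $U$ is the posterior mean of $U(\theta)$ minus $O(\sqrt c)$. So, up to $O(\sqrt c)$, the agent maximizes $\epsilon\,\E[g\cdot\one\{\text{second rule}\}]$.

Choosing the second rule exactly after two heads earns $4\epsilon$. A plan that skips the purchase in period $1$, or skips the purchase in period $2$ after heads, earns at most $\epsilon\,\E[\theta g]=3\epsilon$. After any such history that contains tails, the posterior mean of $g$ is negative. So for small $c$, every best response selects the second rule exactly when $x_1=x_2=1$.

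Apply Lemma~\ref{lem:static} after each of the histories $(1,1)$, $(1,0)$ and $(0)$, with the posterior as the prior. This gives
\[
\lim_{c\to0}\frac{\Err}{\sqrt c}=\int\pi\sqrt{2v}\,\Big(\frac{\theta^2}{\sqrt{u^*+\epsilon g''}}+\frac{1-\theta^2}{\sqrt{u^*}}\Big)\,d\theta .
\]
At $\epsilon=0$ the right side equals $\Gamma$. Its derivative there is $-\int\theta^2\kappa\,g''=-\int(\theta^2\kappa)''g<0$. Any small enough $\epsilon>0$ proves the theorem.
\end{proof}

\end{document}
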